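\documentclass[a4paper,12pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm,enumitem}
\usepackage[british]{babel}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate,1]{label=\textup{(\roman*)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bL}{\mathbb{L}}
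\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\fE}{\mathrm{E}}
\newcommand{\fH}{\mathrm{H}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Kgp}[1]{\mathsf{K}_0(#1)}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\fpmod}{mod}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ind}{ind}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Unfolding cluster categories:\\ attractor polynomials, theta functions and positivity\\ in the presence of loops and $2$-cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cC$ be a Hom-finite $2$-Calabi--Yau category over $\bC$ with a cluster-tilting object, whose quiver may have arbitrary loops and $2$-cycles.
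We show that the cluster characters of the rigid objects of $\cC$ are determined by the exchange matrix together with finitely many polynomials, one for each of finitely many dimension vectors.
From these we build a finite quiver with no loops or $2$-cycles, such that every mutation in $\cC$ is a composition of commuting Fomin--Zelevinsky mutations.
The characters of reachable rigid objects are specialisations of cluster monomials of this quiver, and those of arbitrary rigid objects are specialisations of its theta functions.

It follows that a mutation class in $\cC$ has only finitely many exchange polynomials, and that Laurent positivity holds throughout the class if and only if it holds for single mutations.
In particular, positivity holds whenever no vertex carries more than one loop.
\end{abstract}

\tableofcontents

\section{Introduction}

The passage from $2$-Calabi--Yau categories to cluster algebras \cite{BMRRT,CC,Palu} is normally made under the hypothesis that the quivers of cluster-tilting objects have no loops or $2$-cycles \cite{BIRS}.
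Many natural categories fail this hypothesis, among them stable categories of Cohen--Macaulay modules \cite{BIKR}.
Grabowski and Pressland \cite{GP} developed indices, tropical duality and cluster characters without it.
They exhibited a category with a loop whose characters are the variables of a generalised cluster algebra in the sense of Chekhov and Shapiro \cite{CS}, and left the general phenomenon for future work.
They also proposed that the functions on the walls of a scattering diagram should have categorical descriptions.
When there are $2$-cycles it is not even clear what answer to expect, since the exchange matrix does not record them.

This paper has two aims.
The first is to determine what an arbitrary Hom-finite cluster category over $\bC$ decategorifies to.
The answer is an ordinary skew-symmetric cluster algebra of larger rank, restricted to a linear slice and with specialised coefficients.
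The second is to carry the positivity theorem of \cite{LS,GHKK} over to this generality.

Three features of the approach are worth pointing out.
\begin{itemize}
\item We use \emph{no potential and no enhancement}. Any Hom-finite $2$-Calabi--Yau triangulated category with a cluster-tilting object is allowed.
\item We assume \emph{no reddening sequence}, and the results on theta functions cover rigid objects that cannot be reached by mutation.
\item The new input is \emph{a single homological inequality} (Lemma~\ref{l:key}). It bounds the walls of the scattering diagram, and it also controls the broken lines.
\end{itemize}

Two limitations should be stated at the outset.
We work over $\bC$ and in finite rank, so we say nothing about strictly skew-symmetrisable or quantum cluster algebras.
Also, we reduce positivity to a question about finitely many local algebras, but we answer that question only for local algebras with at most one generator (Remark~\ref{r:open}).

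\subsection{Attractor polynomials}

Fix a cluster-tilting object $T\in\cC$ and put $\Lambda=\End_\cC(T)$.
The exchange matrix is a skew-symmetric form $\{-,-\}$ on dimension vectors of $\Lambda$-modules.
A dimension vector $d$ thus defines a stability parameter $\{d,-\}$, its \emph{attractor point}.
For $d$ primitive, the modules that are semistable for a small general perturbation of this parameter within $d^\perp$ define a power series $f_d(t)$.
These series are the initial data, in the sense of Kontsevich and Soibelman \cite{KS}, of Bridgeland's stability scattering diagram \cite{Bridgeland}.
A priori there are infinitely many of them, each with infinitely many terms.
We write $|d|$ for the total dimension.

\begin{theorem*}[Theorem~\ref{t:attractor}]
Each $f_d$ is a monic polynomial with integer coefficients, and
\[|d|^2\deg f_d\leq\dim\Lambda.\]
In particular, $f_d=1$ for all but finitely many $d$.
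The coefficients of $f_d$ are Euler characteristics of quiver Grassmannians of a finite-dimensional module.
\end{theorem*}

Roughly speaking, loops raise the degrees of the $f_d$, while $2$-cycles make $f_d\ne1$ for some non-simple classes $d$.

\subsection{Unfolding}

Factorise $f_d(t)=\prod_s(1+z_{d,s}t)$.
Let $\widetilde Q$ be the quiver with one vertex $(d,s)$ for each factor, and with the signed number of arrows between $(d,s)$ and $(d',s')$ given by $\{d,d'\}$.
The vertices with a fixed $d$ form a \emph{block}.
Thus $\widetilde Q$ is finite and has no loops or $2$-cycles.

\begin{theorem*}[Theorem~\ref{t:unfolding}]
The cluster-tilting objects reachable from $T$ correspond injectively to seeds of the cluster algebra of $\widetilde Q$.
Each mutation in $\cC$ becomes the mutation at all vertices of one block, and the $\mathbf g$-vector cones of $\cC$ are linear slices of those of $\widetilde Q$.
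The $\cF$-polynomial of a reachable rigid object is obtained from that of a cluster monomial by substituting $z_{d,s}x^d$ for the variable at $(d,s)$.
\end{theorem*}

The theorem also identifies the exchange polynomial of every mutation with some $f_d$, up to reversing the coefficients.
So the dimension of $\Ext^1$ between the members of an exchange pair is at most $\dim\Lambda$ throughout the mutation class (Corollary~\ref{c:bounded}).

\subsection{Theta functions and positivity}

For objects that are not reachable, theta functions take the place of cluster monomials.

\begin{theorem*}[Theorems~\ref{t:theta} and~\ref{t:unfolding}]
Every theta function of the stability scattering diagram of $\Lambda$ is a Laurent polynomial.
The cluster character of every rigid object of $\cC$ is one of these theta functions, and is a specialisation of a theta function of $\widetilde Q$.
\end{theorem*}

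The numbers $z_{d,s}$ are usually not real, so positivity does not follow formally from the classical theorem.
We deduce it using a result of Burcroff, Lee and Mou \cite{BLM}.

\begin{theorem*}[Theorem~\ref{t:positivity}, Corollary~\ref{c:positivity}]
The cluster characters of the rigid objects in a mutation class have non-negative coefficients, with respect to every cluster-tilting object in the class, if and only if all exchange polynomials in the class do.
This is so whenever no vertex has more than one loop.
If in addition $\Sigma T$ is reachable from $T$, then the characters of all rigid objects with respect to $T$ have non-negative coefficients.
\end{theorem*}

\subsection{Earlier work}

Bridgeland \cite{Bridgeland} asked when the stability scattering diagram of a quiver with potential is the cluster scattering diagram; in our terms, this asks that $f_d=1$ for all non-simple $d$.
For non-degenerate potentials on quivers with a reddening sequence, this was proved by Qin \cite{Qin} and by Mou \cite{Mou1}.
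Labardini-Fragoso and Mou \cite{LM} obtained generalised cluster scattering diagrams from certain gentle algebras with loops.
For compound Du Val singularities, where the form $\{-,-\}$ vanishes, Iyama and Wemyss \cite{IW} describe the fans as slices of Coxeter arrangements.
In that setting our degree bound is analogous to Toda's formula \cite{Toda} for the dimension of a contraction algebra.
For characters in the skew-symmetrisable case, we refer to the recent work of Fei \cite{Fei}.

Several of our tools are borrowed.
The Hall algebra argument in Appendix~\ref{s:hall} is that of Nagao \cite{Nagao} and Bridgeland \cite{Bridgeland}, and rests on a theorem of Joyce \cite{Joyce3}.
Splitting an exchange polynomial into linear factors is a standard device for generalised cluster algebras; see \cite{Mou2}.
Lemma~\ref{l:monotone} is modelled on the convexity of tropical functions along broken lines in \cite[\S8]{GHKK}.

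\section{Cluster categories and stability}\label{s:cats}

Throughout, $\cC$ is a Hom-finite Krull--Schmidt $2$-Calabi--Yau triangulated category over $\bC$, with suspension $\Sigma$.
We fix a basic cluster-tilting object $T=T_1\oplus\dots\oplus T_n$ and put $\Lambda=\End_\cC(T)$.
Modules are finite-dimensional contravariant functors on $\add T$.
We write $\hom$ and $\ext^1$ for the dimensions of $\Hom$ and $\Ext^1$, and $D$ for the linear dual.

\subsection{Indices and the exchange form}

The lattices $N=\Kgp{\fpmod\Lambda}$ and $M=\Kgp{\add T}$ are dual under $\ip{[T']}{[L]}=\dim L(T')$.
Let $N^+\subseteq N$ be the set of classes of non-zero modules.
For $\theta\in M_\bR$ we also write $\theta(d)=\ip\theta d$, and we often omit the brackets around the class of a module.

For $X\in\cC$, put $\fH X=\Hom_\cC(T,X)$ and $\fE X=\fH\Sigma X$.
The functor $\fH$ is full \cite{KR}.
There is a triangle $K\to R\to X\to\Sigma K$ with $K,R\in\add T$, and the \emph{index} of $X$ is $\ind X=[R]-[K]$.

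\begin{lemma}\label{l:AR}
For every $X\in\cC$ and every module $L$,
\begin{gather}
\hom(\fH X,L)-\hom(L,\fE X)=\ip{\ind X}{L},\label{eq:AR}\\
\hom(L,\fE X)-\ext^1(L,\fE X)\geq-\ip{\ind X}{L}.\label{eq:ARineq}
\end{gather}
\end{lemma}
\begin{proof}
The triangle gives a projective presentation $\fH K\to\fH R\to\fH X\to0$ and an injective copresentation $0\to\fE X\to\fH\Sigma^2K\to\fH\Sigma^2R$.
Hence $\Hom(\fH X,L)$ is the kernel of $L(R)\to L(K)$, and $\Hom(L,\fE X)$ is the kernel of the dual map $DL(K)\to DL(R)$.
This gives \eqref{eq:AR}.
The space $\Ext^1(L,\fE X)$ embeds in the cokernel of the dual map, which has dimension $\hom(\fH X,L)$, and \eqref{eq:ARineq} follows.
\end{proof}

By a theorem of Palu \cite[\S3]{Palu}, the number
\begin{equation}\label{eq:form}
\{L,L'\}=\ext^1(L,L')-\hom(L,L')-\ext^1(L',L)+\hom(L',L)
\end{equation}
depends only on the classes of $L$ and $L'$, and defines a skew-symmetric bilinear form on $N$.
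Define $\beta\colon N\to M$ by $\ip{\beta d}{e}=\{d,e\}$.
Then $\beta[\fE X]=-\ind\Sigma X-\ind X$; see \cite[\S3]{Palu} or \cite[\S4.1]{GP}.
We use this in the form
\begin{equation}\label{eq:coind}
\ind\Sigma^{-1}X+\beta[\fH X]=-\ind X.
\end{equation}

The \emph{$\cF$-polynomial} of a module $L$ is $\cF(L)=\sum_e\chi(\Gr_e(L))x^e$, where $\Gr_e(L)$ is the variety of submodules of class $e$.
It is multiplicative on direct sums.
The \emph{cluster character} of $X$ is obtained from $a^{\ind X}\cF(\fE X)$ by substituting $a^{\beta e}$ for $x^e$.

\begin{remark}
We keep the variables $x^e$ independent of $a$, which amounts to using principal coefficients.
Our statements are about $\cF$-polynomials, so they also apply to the extriangulated cluster categories of \cite{GP} of finite rank over $\bC$, by passing to the stable category.
\end{remark}

\subsection{Stability}

For $\theta\in M_\bR$, consider the following subcategories of $\fpmod\Lambda$:
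\begin{itemize}
\item $\cX^+_\theta$, the modules with $\theta>0$ on every non-zero quotient;
\item $\cW_\theta$, the modules $E$ with $\theta(E)=0$ and $\theta\leq0$ on every submodule;
\item $\cX^-_\theta$, the modules with $\theta<0$ on every non-zero submodule.
\end{itemize}
We recall their standard properties from \cite[\S3]{BKT}.
There are no non-zero maps from a category in this list to a later one.
The category $\cW_\theta$ of \emph{semistable} modules is closed under kernels, cokernels and extensions.
Among the submodules of $L$ on which $\theta$ is maximal, there is a smallest one $t_\theta L$ and a largest one $\bar t_\theta L$.
They give the unique filtration of $L$ with
\[t_\theta L\in\cX^+_\theta,\qquad w_\theta L:=\bar t_\theta L/t_\theta L\in\cW_\theta,\qquad L/\bar t_\theta L\in\cX^-_\theta.\]

The following inequality drives the whole paper.

\begin{lemma}\label{l:key}
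Let $L$ be a module and $g\in M$, and suppose that $\hom(E,L)-\ext^1(E,L)\geq-\ip gE$ for all modules $E$.
Then for every $\theta\in M_\bR$ and $E\in\cW_\theta$,
\[\hom(E,w_\theta L)\geq-\ip{g+\beta[t_\theta L]}{E}.\]
\end{lemma}
\begin{proof}
Write $t=t_\theta L$.
Since there are no non-zero maps from $E$ to $L/\bar t_\theta L$, we have $\Hom(E,w_\theta L)=\Hom(E,L/t)$.
The long exact sequence for $0\to t\to L\to L/t\to0$ gives
\[\hom(E,L/t)\geq\bigl(\hom(E,L)-\ext^1(E,L)\bigr)+\bigl(\ext^1(E,t)-\hom(E,t)\bigr).\]
The first bracket is at least $-\ip gE$.
As $\Hom(t,E)=0$, the second equals $\{E,t\}+\ext^1(t,E)$ by \eqref{eq:form}.
This is at least $\{E,t\}=-\ip{\beta[t]}{E}$.
\end{proof}

By \eqref{eq:ARineq}, the lemma applies to $L=\fE X$ and $g=\ind X$, for any $X\in\cC$.

\subsection{Rigid objects and their cones}

\begin{lemma}\label{l:star}
Let $X=\bigoplus_iX_i$ be rigid, and let $\theta=\sum_ir_i\ind X_i$ with all $r_i>0$.
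Then $\theta$ lies in the open cone
\[O_X=\{\theta\in M_\bR:\fE X\in\cX^-_\theta\text{ and }\fH X\in\cX^+_\theta\}.\]
Moreover, $\ip{\ind X_i}{E}=0$ for all $i$ and all $E\in\cW_\theta$.
\end{lemma}
\begin{proof}
Since $\fH$ is full and $X$ is rigid, $\Hom(\fH X,\fE X)=0$.
For a non-zero submodule $L\subseteq\fE X$, formula \eqref{eq:AR} therefore gives $\theta(L)=-\sum_ir_i\hom(L,\fE X_i)<0$.
Dually, $\theta>0$ on non-zero quotients of $\fH X$.
If $E\in\cW_\theta$, it follows that both terms on the left of \eqref{eq:AR} vanish for each $X_i$.
\end{proof}

For a finite-dimensional local algebra $B$, put
\[h_B(t)=\sum_j\chi(\Gr_j(DB))\,t^j.\]
If $B=\bC[\varepsilon]/(\varepsilon^r)$, then $h_B=1+t+\dots+t^r$.

\begin{definition}
Let $U=\overline U\oplus U_k$ be a basic cluster-tilting object with $U_k$ indecomposable, and let $U'=\overline U\oplus U_k'$ be its mutation \cite{IY}.
Let $B_{U,k}$ be the quotient of $\End_\cC(U_k)$ by the maps factoring over $\add\overline U$.
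The \emph{exchange polynomial} of this mutation is $h_{U,k}=h_{B_{U,k}}$.
\end{definition}

A minimal set of generators of $B_{U,k}$ corresponds to the loops at $k$ in the quiver of $U$.
The exchange triangles give $\Ext^1_\cC(U,U_k')\cong DB_{U,k}$.
Hence $h_{U,k}$ is the $\cF$-polynomial of $U_k'$ with respect to $U$, and its degree is $\ext^1_\cC(U_k,U_k')$.
For rigid $X$, let $C_X\subseteq M_\bR$ be the cone spanned by the indices of its summands.

\begin{proposition}\label{p:cones}
With this notation, the following hold.
\begin{enumerate}
\item The indices of the indecomposable summands of $U$ form a basis of $M$. The cones $C_U$ and $C_{U'}$ lie on opposite sides of their common facet $C_{\overline U}$.
\item If $\theta$ is in the interior of $C_U$, then $\cW_\theta=0$.
\item If $\theta$ is in the relative interior of $C_{\overline U}$, then $\cW_\theta\simeq\fpmod B_{U,k}$, and the simple object of $\cW_\theta$ has primitive class in $N$.
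\end{enumerate}
\end{proposition}
\begin{proof}
Part (i) is due to Dehy and Keller \cite{DK}, and (ii) follows from (i) and Lemma~\ref{l:star}.

In (iii), $\cW_\theta$ is the $\tau$-perpendicular category of $\overline U$ \cite{BST}.
Let $V\in\{U_k,U_k'\}$ be the Bongartz complement, for which $\Hom(E,\fE V)=0$ for all $E\in\cW_\theta$.
By Jasso's reduction theorem and its compatibility with Calabi--Yau reduction \cite{Jasso} (see also \cite{DIRRT}), $\Hom(\fH V,-)$ is an equivalence from $\cW_\theta$ to the modules over $\End_\cC(V)/[\overline U]$.
This algebra is $B_{U,k}$, because the suspension of the Iyama--Yoshino reduction at $\overline U$ exchanges the two complements \cite{IY}.
By \eqref{eq:AR}, the length of $E$ in $\cW_\theta$ is $\ip{\ind V}{E}$, so the simple object has primitive class.
\end{proof}

\section{Scattering}\label{s:scattering}

We use the description of consistent scattering diagrams by single group elements, as in \cite{KS} and \cite[\S1.2]{GHKK}.
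In the first three subsections, $N$ is any lattice with a basis and an integral skew-symmetric form.
The symbols $M$, $N^+$, $|d|$ and $\beta$ have the same meaning as before.

\subsection{Wall functions and attractor series}

Let $\mathfrak g=\prod_{d\in N^+}\bC D_d$, with bracket $[D_d,D_e]=\{d,e\}D_{d+e}$, and let $G=\exp\mathfrak g$.
These act faithfully on formal series in the symbols $a^mx^e$, for $m\in M$ and $e\in N^+\cup\{0\}$, by
\begin{equation}\label{eq:action}
D_d(a^mx^e)=-\ip{m+\beta e}{d}\,a^mx^{e+d}.
\end{equation}
Let $d\in N^+$ be primitive, and let $f=\exp(\sum_{k\geq1}kc_kt^k)$.
The element $\bE_d(f)=\exp(\sum_kc_kD_{kd})$ multiplies $a^mx^e$ by $f(x^d)^{-\ip{m+\beta e}{d}}$.

For $\theta\in M_\bR$, each $\Phi\in G$ has a unique factorisation
\[\Phi=\Phi^-_\theta\,\Phi^0_\theta\,\Phi^+_\theta,\]
in which the logarithms of the factors involve only those $D_d$ with $\theta(d)<0$, $\theta(d)=0$ and $\theta(d)>0$ respectively.

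We call $\theta$ \emph{general} if it vanishes on no non-zero element of $N$.
We call it a \emph{wall point with normal $d$} if $d\in N^+$ and the kernel of $\theta$ on $N$ is $\bZ d$.
In the latter case $\Phi^0_\theta=\bE_d(f_\theta)$ for a unique series $f_\theta$, the \emph{wall function} at $\theta$.

Say that $\theta'$ is \emph{$R$-close} to $\theta$ if $\theta'(d)$ has the sign of $\theta(d)$ whenever $d\in N^+$, $|d|\leq R$ and $\theta(d)\ne0$.
By uniqueness of the factorisation, we then have
\begin{equation}\label{eq:close}
\Phi^-_{\theta'}\equiv\Phi^-_\theta\,(\Phi^0_\theta)^-_{\theta'},\qquad\Phi^0_{\theta'}\equiv(\Phi^0_\theta)^0_{\theta'}
\end{equation}
modulo degrees greater than $R$.
In particular, if $\theta_\pm$ are $R$-close to a wall point $\theta$ with normal $d$, and $\pm\theta_\pm(d)>0$, then
\begin{equation}\label{eq:cross}
\Phi^-_{\theta_-}\equiv\Phi^-_{\theta_+}\,\bE_d(f_\theta).
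\end{equation}

\begin{definition}
Let $d\in N^+$ be primitive, and write $\log\Phi^0_{\beta d}=\sum_ec_eD_e$.
The \emph{attractor series} of $\Phi$ at $d$ is $f_d(t)=\exp(\sum_kkc_{kd}t^k)$.
\end{definition}

\begin{lemma}[cf.~{\cite{KS}, \cite[Thm.~1.21]{GHKK}}]\label{l:initial}\mbox{}
\begin{enumerate}
\item The map $\Phi\mapsto(f_d)_d$ is a bijection from $G$ to the set of families of series with constant term $1$.
\item If $\theta$ is a wall point with normal $d$ that is $r|d|$-close to $\beta d$, then $f_\theta\equiv f_d$ modulo $t^{r+1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The coefficient of $D_e$ in $\log\Phi^0_{\beta e}$ is its coefficient in $\log\Phi$, plus a polynomial in the coefficients of lower degree.
This proves (i).

For (ii), suppose that $\{d,e\}=\{d,e'\}=0$ and that $e+e'$ is a multiple of $d$.
Then $\{e,e'\}=\{e,e+e'\}=0$.
Thus, on the subalgebra of $\mathfrak g$ where $\beta d$ vanishes, the projection to the span of the $D_{kd}$ is a Lie homomorphism.
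Apply it to the $\theta$-factorisation of $\Phi^0_{\beta d}$.
The two outer factors are killed, and \eqref{eq:close} gives the claim.
\end{proof}

\subsection{Theta functions}

\begin{definition}\label{d:theta}
For $\Phi\in G$ and $g\in M$, the \emph{theta function} $\vartheta_g$ is the series $a^g(1+\sum_{e\in N^+}c_ex^e)$ such that, for each $e\in N^+$, the coefficient of $a^gx^e$ in $(\Phi^-_{g+\beta e})^{-1}\vartheta_g$ is zero.
\end{definition}

These conditions determine the $c_e$ recursively.
For general $Q\in M_\bR$, write
\[(\Phi^-_Q)^{-1}\vartheta_g=a^g\sum_ec_e(Q)x^e.\]
Then $c_e(Q)=c_e$ for $Q$ in the positive orthant.

Fix $e\ne0$ and $R\geq|e|$, and put $m=g+\beta e$.
If $\ip md=0$, then $D_d(a^gx^{e-d})=0$.
Hence, by \eqref{eq:close},
\begin{equation}\label{eq:vanish}
c_e(Q)=0\quad\text{if $Q$ is $R$-close to $m$.}
\end{equation}
Now let $Q$ and $Q'$ be general points that are $R$-close to a wall point $\theta$ with normal $d$, and lie on opposite sides of $d^\perp$.
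Suppose that $\ip md$ has the sign of $Q'(d)$.
Then \eqref{eq:cross} gives
\begin{equation}\label{eq:recursion}
c_e(Q)=\sum_{k\geq0}\Bigl(\text{coefficient of $t^k$ in }f_\theta^{|\ip md|}\Bigr)\,c_{e-kd}(Q').
\end{equation}
Unwinding \eqref{eq:vanish} and \eqref{eq:recursion} along rays in direction $m$ expresses $c_e(Q)$ as a sum over broken lines.
So $\vartheta_g$ is the theta function of \cite[\S3]{GHKK}, with principal coefficients.
We record what we need in the following form.

\begin{lemma}\label{l:broken}
Suppose $c_e(Q)\ne0$ and $R\geq|e|$.
Then there are general points $Q_0,\dots,Q_l=Q$ and classes $0=e_0,\dots,e_l=e$ such that $Q_0$ is $R$-close to $g$ and, for each $j\geq1$, the following holds.
The points $Q_{j-1}$ and $Q_j$ are $R$-close to a wall point $\theta$ with normal $d$, and lie on opposite sides of $d^\perp$.
The integer $p=\ip{g+\beta e_j}{d}$ is non-zero and has the sign of $Q_{j-1}(d)$.
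Finally, $e_j=e_{j-1}+kd$, where $t^k$ occurs in $f_\theta^{|p|}$.
\end{lemma}
\begin{proof}
Put $m=g+\beta e$.
If $Q$ is $R$-close to $m$, then $e=0$ by \eqref{eq:vanish}, and we take $l=0$.

Otherwise the ray $Q+\bR_{>0}m$ meets a hyperplane $d^\perp$ with $d\in N^+$ primitive and $|d|\leq R$.
Let $\theta$ be the first such point.
It is a wall point: if it vanished on two independent classes, then $Q$ would vanish on a non-zero combination of them killed by $m$.
Let $Q'$ be a general point on the ray just beyond $\theta$.
By \eqref{eq:recursion}, there is a $k$ such that $t^k$ occurs in $f_\theta^{|\ip md|}$ and $c_{e-kd}(Q')\ne0$.
Either $k>0$, or fewer of these hyperplanes separate $Q'$ from $m$.
We conclude by induction.
\end{proof}

\subsection{Change of lattice}

Let $\widetilde N$ be a lattice with a finite basis $(e_v)$.
Let $\pi\colon\widetilde N\to N$ be a linear map sending each $e_v$ to a primitive element of $N^+$, and give $\widetilde N$ the pulled-back form.
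For complex numbers $z_v$, write $z^{e}=\prod_vz_v^{n_v}$ when $e=\sum_vn_ve_v$.
The formulae
\[\rho(D_e)=z^eD_{\pi e},\qquad\rho(a^{\pi^*m}x^e)=z^ea^mx^{\pi e}\]
define a homomorphism $\rho\colon\widetilde G\to G$ and a map of series, compatible with \eqref{eq:action}.

\begin{lemma}\label{l:change}
Suppose that $\widetilde\Phi\in\widetilde G$ has attractor series $\tilde f_v$ at $e_v$, and $1$ at all other primitive classes.
Put $\Phi=\rho(\widetilde\Phi)$.
Then
\[\Phi^\bullet_\theta=\rho(\widetilde\Phi^\bullet_{\pi^*\theta})\ \text{ for }\bullet\in\{-,0,+\},\qquad f_d(t)=\prod_{\pi e_v=d}\tilde f_v(z_vt),\qquad\vartheta_g=\rho(\widetilde\vartheta_{\pi^*g}).\]
\end{lemma}
\begin{proof}
The first statement follows from uniqueness of the factorisation.
For all $e\in\widetilde N$ we have $\widetilde\beta e=\pi^*\beta(\pi e)$.
So if $\pi e$ is a positive multiple of $d$, then $\widetilde\beta e$ is a positive multiple of $\pi^*\beta d$, and this gives the second statement.
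Likewise $\pi^*(g+\beta\pi e)=\pi^*g+\widetilde\beta e$.
Hence $\rho(\widetilde\vartheta_{\pi^*g})$ satisfies the conditions of Definition~\ref{d:theta}.
\end{proof}

\subsection{The stability scattering diagram}

We return to $N=\Kgp{\fpmod\Lambda}$.
The next result is proved in Appendix~\ref{s:hall}.

\begin{proposition}\label{p:hall}
There is an element $\Phi\in G$ with the following properties, for every $\theta\in M_\bR$.
\begin{enumerate}
\item If $\cW_\theta=0$, then $\Phi^0_\theta=1$.
\item If $J\in\cX^-_\theta$ and $m\in M$ satisfy $\hom(E,J)=-\ip mE$ for all $E\in\cX^-_\theta$, then $\Phi^-_\theta(a^m)=a^m\cF(J)$.
\item If $J\in\cW_\theta$ and $m\in M$ satisfy $\hom(E,J)=-\ip mE$ for all $E\in\cW_\theta$, then $\Phi^0_\theta(a^m)=a^m\sum_{\theta(e)=0}\chi(\Gr_e(J))x^e$.
\end{enumerate}
\end{proposition}

From now on $f_\theta$, $f_d$ and $\vartheta_g$ refer to this element.

\section{Attractor polynomials}\label{s:attractor}

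At a wall point $\theta$ with normal $d$, every $E\in\cW_\theta$ has class $\nu(E)d$ for an integer $\nu(E)\geq0$.

\begin{proposition}\label{p:finite-wall}
Let $\theta$ be a wall point with normal $d$.
\begin{enumerate}
\item Suppose that $\cW_\theta$ has a projective generator.
Let $J$ be the injective object of $\cW_\theta$ with $\hom(-,J)=\nu$.
Then
\[f_\theta(t)=\sum_k\chi(\Gr_{kd}(J))\,t^k,\]
which is a monic polynomial of degree $\nu(J)$.
\item Suppose that $w\in\cW_\theta$ and $q>0$ satisfy $\hom(E,w)\geq q\,\nu(E)$ for all $E\in\cW_\theta$.
Then $\cW_\theta$ has a projective generator, and $q\deg f_\theta\leq\nu(w)$.
\end{enumerate}
\end{proposition}
\begin{proof}
In (i), $\cW_\theta$ is the module category of a finite-dimensional algebra.
The object $J$ is the sum of $\nu(S)$ copies of the injective envelope of each simple object $S$.
Choose $m\in M$ with $\ip md=-1$.
Then $\Phi^0_\theta(a^m)=a^mf_\theta(x^d)$, and Proposition~\ref{p:hall}(iii) applies.

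In (ii), simple objects, tops and lengths are taken in $\cW_\theta$.
Every simple object embeds in $w$, so there are finitely many.
If $E$ has simple top $S$, then $\hom(E,w)$ is at most the multiplicity of $S$ in $w$.
So $\nu(E)$ is bounded on such objects, and we may choose one of maximal length, say $P_S$.
A non-split extension of $P_S$ by a simple object would be a longer object with top $S$.
Hence $P_S$ is projective.

Put $P=\bigoplus_SP_S^{\nu(S)}$, so that $\hom(P,-)=\nu$.
Then $\nu(J)=\hom(P,J)=\nu(P)$, and
\[\nu(w)=\hom(P,w)\geq q\,\nu(P)=q\deg f_\theta.\qedhere\]
\end{proof}

In case (i), the equivalence $\Hom(P,-)$ with a module category induces constructible bijections between varieties of subobjects.
So the Euler characteristics may be computed in that module category.
With Proposition~\ref{p:cones}, this gives the following.

\begin{corollary}\label{c:facet}
Let $U$ be any basic cluster-tilting object.
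Then $f_\theta=1$ at wall points in the interior of $C_U$.
At wall points on the facet opposite $\ind U_k$, we have $f_\theta=h_{U,k}\ne1$.\qed
\end{corollary}

\begin{theorem}\label{t:attractor}
Let $d\in N^+$ be primitive.
For every wall point $\theta$ with normal $d$ sufficiently near $\beta d$, the category $\cW_\theta$ has a projective generator and $f_\theta=f_d$.
The series $f_d$ is a monic polynomial with integer coefficients, and
\[|d|^2\deg f_d\leq\dim\Lambda.\]
\end{theorem}
\begin{proof}
Let $I=D\Lambda$ be the injective cogenerator and put $g=-[T]$.
Then $\hom(E,I)=\dim E=-\ip gE$ and $\Ext^1(E,I)=0$, so Lemma~\ref{l:key} applies to $I$ and $g$.

Let $\theta$ be a wall point with normal $d$ that is $(\dim\Lambda)$-close to $\beta d$, and put $t=t_\theta I$.
Since $\theta(t)\geq0$, closeness gives $\{d,t\}\geq0$.
For $E\in\cW_\theta$, we obtain
\[\hom(E,w_\theta I)\geq\nu(E)\bigl(|d|+\{d,t\}\bigr)\geq|d|\,\nu(E).\]
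By Proposition~\ref{p:finite-wall}, $\cW_\theta$ has a projective generator, $f_\theta$ is a monic integral polynomial, and
\[|d|\deg f_\theta\leq\nu(w_\theta I)\leq\dim\Lambda/|d|.\]
This bound does not depend on $\theta$.
By Lemma~\ref{l:initial}(ii), it follows that $f_d$ is a polynomial satisfying the same bound, and that it equals $f_\theta$ once $\theta$ is near enough to $\beta d$.
\end{proof}

We call the $f_d\ne1$ the \emph{attractor polynomials} of $(\cC,T)$.
There are finitely many of them.
If $d$ is the class of the simple module at $i$, then $\cW_\theta$ consists of the modules supported at $i$, so $f_d=h_{T,i}\ne1$.

We can break the attractor polynomials into local pieces.
Recall that a \emph{brick} is a module with endomorphism ring $\bC$.

\begin{proposition}\label{p:local}
Each $f_d$ is a finite product of polynomials $h_B(t^\nu)^\nu$.
Here $B$ is a finite-dimensional local algebra, and $\fpmod B$ is equivalent to the category of modules filtered by a brick $E$ of class $\nu d$.
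The algebra $B$ has $\ext^1(E,E)$ generators.
\end{proposition}
\begin{proof}
Take $\theta$ as in Theorem~\ref{t:attractor}.
Let $\cV\subseteq\cW_\theta$ be a non-zero subcategory that is closed under kernels, cokernels and extensions, and has a projective generator.
Let $J_\cV$ be its injective object representing $\nu$.
Let $F_\cV(t)$ be the generating polynomial, graded by $\nu$, for the Euler characteristics of the varieties of subobjects of $J_\cV$ in $\cV$.
Then $f_d=F_{\cW_\theta}$.
We prove the claim for every $F_\cV$, by induction on its degree.

Write $\cV\simeq\fpmod B$, with $B$ basic.
If $\cV$ has one simple object $E$, then $J_\cV$ corresponds to $(DB)^{\nu(E)}$, and the claim holds.

Otherwise, note that the form \eqref{eq:form} vanishes on $\cV$, since all classes there are proportional.
The proofs of Proposition~\ref{p:hall} and Theorem~\ref{t:attractor} use only that \eqref{eq:form} descends to the Grothendieck group, so they apply to $B$.
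The group $G$ for $B$ is abelian, and hence its element $\Phi$ is the product of the $\bE_{d'}(f_{d'})$.
Apply Proposition~\ref{p:hall}(ii) to $J_\cV$, with the stability parameter in the negative orthant.
This gives
\[F_\cV(t)=\prod_{d'}f_{d'}(t^{\nu(d')})^{\nu(d')}=\prod_{d'}F_{\cV_{d'}}(t),\]
where $\cV_{d'}\subseteq\cV$ is the semistable category that Theorem~\ref{t:attractor} attaches to $d'$.
Each simple object of $\cV$ contributes a non-trivial factor.
So there are at least two such factors, and all factors have smaller degree than $F_\cV$.
\end{proof}

\section{Theta functions and rigid objects}\label{s:theta}

Fix $g\in M$.
For $Y\in\cC$, a general point $Q$ and a class $e$, put
\[s_Y(Q,e)=\ip{\ind Y}{e}-\ip{g+\beta e}{[t_Q\fE Y]}.\]

\begin{lemma}\label{l:monotone}
Consider one step of a sequence as in Lemma~\ref{l:broken}, with data $\theta$, $d$, $p$ and $k$, and assume $R\geq\dim\fE Y$.
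Put
\[\ell_Y=\nu(w_\theta\fE Y),\qquad q_Y=\ip{\ind Y+\beta[t_\theta\fE Y]}{d}.\]
If $q_Y<0$, then $|q_Y|\deg f_\theta\leq\ell_Y$.
In all cases,
\[s_Y(Q_j,e_j)-s_Y(Q_{j-1},e_{j-1})=kq_Y+\ell_Y|p|\geq0.\]
\end{lemma}
\begin{proof}
The first claim follows from Lemma~\ref{l:key} and Proposition~\ref{p:finite-wall}(ii).

Let $L=[t_\theta\fE Y]$.
At a general point $R$-close to $\theta$, the torsion submodule of $\fE Y$ has class $L$ on the side where $d$ is negative, and $L+\ell_Yd$ on the other side.
Write $L_{j-1}$ and $L_j$ for its classes at $Q_{j-1}$ and $Q_j$, and put $m=g+\beta e_j$.
The difference in question is
\[k\ip{\ind Y}{d}-k\{d,L_{j-1}\}+\ip m{L_{j-1}-L_j}.\]
The first two terms sum to $kq_Y$, since $\{d,L_{j-1}\}=\{d,L\}$.
The third is $\ell_Y|p|$, since $p=\ip md$ has the sign of $Q_{j-1}(d)$.

If $q_Y\geq0$, the sum is non-negative.
If $q_Y<0$, then $f_\theta$ is a polynomial and $k\leq|p|\deg f_\theta$, so $k|q_Y|\leq\ell_Y|p|$.
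\end{proof}

\begin{theorem}\label{t:theta}\mbox{}
\begin{enumerate}
\item For every $g\in M$, the series $\vartheta_g$ is a finite sum.
\item For every rigid object $X\in\cC$, we have $\vartheta_{\ind X}=a^{\ind X}\cF(\fE X)$.
\end{enumerate}
\end{theorem}
\begin{proof}
For (i), take $Y=\Sigma^{-1}T$, so that $\fE Y=\Lambda$.
Let $Q$ be a general point of the positive orthant, and suppose $c_e(Q)\ne0$.
Then $t_Q\Lambda=\Lambda$, and \eqref{eq:coind} gives $s_Y(Q,e)=-|e|-\ip g\Lambda$.
Choose a sequence as in Lemma~\ref{l:broken}, with $R$ large.
At its start, $s_Y(Q_0,0)=-\ip g{t_{Q_0}\Lambda}$.
By Lemma~\ref{l:monotone},
\[|e|\leq-\ip g{\Lambda/t_{Q_0}\Lambda},\]
and the right-hand side is bounded independently of $e$.

For (ii), put $g=\ind X$ and $Y=\Sigma^{-1}X$, so that $\fE Y=\fH X$.
A general point $Q$ lies in $O_X$ exactly when $t_Q\fE X=0$ and $t_Q\fH X=\fH X$.
For such a point and any $e$, formula \eqref{eq:coind} gives
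\[s_X(Q,e)+s_Y(Q,e)=\ip ge-\ip ge-\ip g{\fH X}=-\ip g{\fH X}.\]

Suppose that $Q\in O_X$ is general and $c_e(Q)\ne0$.
Choose a sequence as in Lemma~\ref{l:broken}, with $R$ at least the dimensions of $\fE X$ and $\fH X$.
Since $g\in O_X$ by Lemma~\ref{l:star}, and $Q_0$ is $R$-close to $g$, we have $Q_0\in O_X$.
So $s_X+s_Y$ takes the same value at both ends of the sequence.
By Lemma~\ref{l:monotone}, it is constant along the sequence.

We claim that $Q_j\in O_X$ and $e_j=0$ for all $j$.
Assume this for $j-1$, and consider the $j$-th step.
Then $p=\ip gd\ne0$.
Modulo multiples of $d$, the class of $t_\theta\fE X$ is $0$ and that of $t_\theta\fH X$ is $[\fH X]$.
Hence $q_X=p$, and $q_Y=-p$ by \eqref{eq:coind}.
The change in $s_X+s_Y$ is therefore $(\ell_X+\ell_Y)|p|$, which forces $\ell_X=\ell_Y=0$.
Thus neither torsion submodule changes, and $Q_j\in O_X$.
One of $q_X$ and $q_Y$ is negative, so the first part of Lemma~\ref{l:monotone} gives $f_\theta=1$.
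Hence $k=0$, proving the claim.

It follows that $e=0$, that is, $\vartheta_g=\Phi^-_Q(a^g)$.
For $E\in\cX^-_Q$ we have $\Hom(\fH X,E)=0$, so $\hom(E,\fE X)=-\ip gE$ by \eqref{eq:AR}.
Now Proposition~\ref{p:hall}(ii), with $J=\fE X$, completes the proof.
\end{proof}

\section{Unfolding}\label{s:unfolding}

\subsection{The unfolded quiver}

Write each attractor polynomial as $f_d(t)=\prod_{s=1}^{\deg f_d}(1+z_{d,s}t)$.
Since $f_d$ is monic, $\prod_sz_{d,s}=1$.

\begin{definition}
The \emph{unfolded quiver} $\widetilde Q$ of $(\cC,T)$ has the pairs $v=(d,s)$ as vertices.
Let $\widetilde N$ be the lattice with basis $(e_v)$, and define $\pi\colon\widetilde N\to N$ by $\pi e_{(d,s)}=d$.
The exchange matrix of $\widetilde Q$ has entries $\tilde b_{uv}=\{\pi e_v,\pi e_u\}$.
The \emph{block} $I_d$ is the set of vertices $(d,s)$ with a given $d$.
\end{definition}

Let $\widetilde\Phi$ have attractor series $1+t$ at each $e_v$, and $1$ at all other primitive classes.
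By Lemmas~\ref{l:change} and~\ref{l:initial}(i), we have
\begin{equation}\label{eq:push}
\rho(\widetilde\Phi)=\Phi.
\end{equation}
The element $\widetilde\Phi$ describes the cluster scattering diagram of $\widetilde Q$.
We use the following facts about it, from \cite[\S\S1--5]{GHKK}; see \cite{FZ4} for principal coefficients.

\begin{theorem}[Gross--Hacking--Keel--Kontsevich]\label{t:GHKK}
Let $\sigma$ be a seed of the cluster algebra of $\widetilde Q$ with principal coefficients, and let $c_v\in\widetilde N$ be its $\mathbf c$-vectors.
\begin{enumerate}
\item For each $v$ there is a sign $\epsilon_v$ with $\epsilon_vc_v\in\widetilde N^+$.
The exchange matrix of $\sigma$ has entries $\{c_v,c_u\}$.
Mutation at $v$ replaces $c_v$ by $-c_v$, and $c_u$ by $c_u+[\epsilon_v\{c_u,c_v\}]_+c_v$ for $u\ne v$.
\item The cones $\widetilde C_\sigma=\{\theta:\theta(c_v)\geq0\text{ for all }v\}$ form a fan, and $\widetilde C_\sigma$ determines $\sigma$ up to relabelling.
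\item The element $\widetilde\Phi^-_\theta$ is constant on the interior of $\widetilde C_\sigma$.
On crossing the facet $c_v^\perp$ towards the side where $\epsilon_vc_v$ is negative, it is multiplied on the right by $\bE_{\epsilon_vc_v}(1+t)$.
\item For integral $g\in\widetilde C_\sigma$, we have $\widetilde\vartheta_g=a^gF$, where $F$ is the $F$-polynomial of the cluster monomial of $\sigma$ with $\mathbf g$-vector $g$.
\end{enumerate}
\end{theorem}

\subsection{Mutating blocks}

For a seed $\sigma$, consider the slice
\[C(\sigma)=(\pi^*)^{-1}\widetilde C_\sigma=\{\theta\in M_\bR:\theta(\pi c_v)\geq0\text{ for all }v\}.\]
We call $\sigma$ \emph{admissible} if the following conditions hold:
\begin{enumerate}[label=(\alph*)]
\item the cone $C(\sigma)$ has non-empty interior;
\item each $\pi c_v$ is primitive, and $\pi c_u=\pi c_v$ exactly when $u$ and $v$ are in the same block;
\item $z^{c_v}=z_v^{\pm1}$, with a sign depending only on the block of $v$.
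\end{enumerate}
The initial seed is admissible.
Its slice is the positive orthant $C_T$, since the classes $\pi e_v$ lie in $N^+$ and include all simple classes.

We write $f^\vee(t)=t^{\deg f}f(1/t)$ for the \emph{reversal} of a polynomial $f$.

\begin{lemma}\label{l:block}
Let $\sigma$ be admissible.
Then $f_\theta=1$ at every wall point in the interior of $C(\sigma)$.

Let $\theta$ be a wall point on a facet of $C(\sigma)$, with primitive inward normal $c$.
Then there is a unique block $I=I_d$ with $\pi c_v=c$ for $v\in I$, and the mutations at the vertices of $I$ commute.
Their composite $\sigma'=\mu_I\sigma$ is admissible, and the interior of $C(\sigma')$ contains the points just beyond $\theta$.
Moreover, $f_\theta\in\{f_d,f_d^\vee\}$.
\end{lemma}
\begin{proof}
No $\pi c_v$ is zero, so $\pi^*$ maps the interior of $C(\sigma)$ into that of $\widetilde C_\sigma$.
By Theorem~\ref{t:GHKK}(iii), Lemma~\ref{l:change} and \eqref{eq:push}, the element $\Phi^-_\theta$ is constant there.
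The first claim now follows from \eqref{eq:cross}.

The normal $c$ is one of the vectors $\pi c_v$ defining the cone, and (b) gives the unique block $I$.
For $u,v\in I$ we have $\{c_u,c_v\}=\{c,c\}=0$, so the mutations commute.
The signs $\epsilon_v$ for $v\in I$ have a common value $\epsilon$, determined by $\epsilon c\in N^+$.
The $\mathbf c$-vectors of $\sigma'$ are therefore
\[c_v'=-c_v\quad(v\in I),\qquad c_u'=c_u+[\epsilon\{\pi c_u,c\}]_+\sum_{v\in I}c_v\quad(u\notin I).\]

We check that $\sigma'$ is admissible.
For $u\notin I$ we have $\pi c_u'=\phi(\pi c_u)$, where
\[\phi(\gamma)=\gamma+|I|\,[\epsilon\{\gamma,c\}]_+c.\]
The map $\phi$ is a bijection of $N$ commuting with multiplication by positive integers, so it preserves primitivity.
It fixes $-c$, and $-c$ is not among the $\pi c_u$ by (a).
This proves (b) for $\sigma'$.
Condition (c) holds because $\prod_{v\in I}z_v=1$.
For $u\notin I$ we have $\pi c_u\ne\pm c$, so $\theta(\pi c_u')=\theta(\pi c_u)>0$.
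Hence the points just beyond $\theta$ lie in the interior of $C(\sigma')$, which gives (a).

Finally, the cones $\widetilde C_\sigma$ and $\widetilde C_{\sigma'}$ are joined by crossing the $|I|$ facets with normals $\epsilon c_v$, all in the same direction.
By Theorem~\ref{t:GHKK}(iii) and \eqref{eq:cross},
\[f_\theta(t)=\prod_{v\in I}(1+z^{\epsilon c_v}t).\]
By (c), this is $f_d$ or $f_d^\vee$.
\end{proof}

\begin{theorem}\label{t:unfolding}
Let $\widetilde Q$ be the unfolded quiver of $(\cC,T)$.
\begin{enumerate}
\item For each basic cluster-tilting object $U$ reachable from $T$, there is an admissible seed $\sigma(U)$ of $\widetilde Q$, unique up to relabelling, with $C(\sigma(U))=C_U$.
The assignment $U\mapsto\sigma(U)$ is injective on isomorphism classes.
\item If $U'$ is the mutation of $U$ at $U_k$, then $\sigma(U')=\mu_{I_d}\sigma(U)$ for some block $I_d$, and $h_{U,k}\in\{f_d,f_d^\vee\}$.
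\item For every rigid $X\in\cC$ with index $g$, we have $a^g\cF(\fE X)=\rho(\widetilde\vartheta_{\pi^*g})$.
\item If $X\in\add U$ with $U$ reachable from $T$, then $\cF(\fE X)$ is obtained by substituting $z_{d,s}x^d$ for the variable at $(d,s)$ in the $F$-polynomial of the cluster monomial of $\sigma(U)$ with $\mathbf g$-vector $\pi^*\ind X$.
\end{enumerate}
\end{theorem}
\begin{proof}
Call a full-dimensional polyhedral cone a \emph{chamber} if its facets have normals in $\pm N^+$, and $f_\theta=1$ at the wall points of its interior, while $f_\theta\ne1$ at those of its boundary.
Two chambers whose interiors meet are equal.
Indeed, otherwise the interior of one would meet a facet of the other in a non-empty relatively open set, and such a set contains a wall point.
Each $C_U$ is a chamber by Proposition~\ref{p:cones} and Corollary~\ref{c:facet}.
So is $C(\sigma)$ for each admissible $\sigma$, by Lemma~\ref{l:block}.

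We construct $\sigma(U)$ by induction along a sequence of mutations, starting from the initial seed.
Suppose $C(\sigma)=C_U$, and let $\theta$ be a wall point on the common facet of $C_U$ and $C_{U'}$.
Let $\sigma'=\mu_{I_d}\sigma$ be the seed given by Lemma~\ref{l:block}.
The chambers $C(\sigma')$ and $C_{U'}$ both contain the points just beyond $\theta$ in their interiors, so they are equal.
Comparing the two values of $f_\theta$ gives $h_{U,k}\in\{f_d,f_d^\vee\}$.

The seed is unique, since $\pi^*$ maps the interior of $C_U$ into that of $\widetilde C_{\sigma(U)}$.
Injectivity holds because rigid objects are determined by their indices \cite{DK}.
This proves (i) and (ii).
Part (iii) combines Theorem~\ref{t:theta}(ii), Lemma~\ref{l:change} and \eqref{eq:push}.
Part (iv) then follows from Theorem~\ref{t:GHKK}(iv).
\end{proof}

\begin{corollary}\label{c:bounded}
Only finitely many exchange polynomials occur in the mutation class of $T$.
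For every exchange pair $(U_k,U_k')$ in this class, $\ext^1_\cC(U_k,U_k')\leq\dim\End_\cC(T)$.
\end{corollary}
\begin{proof}
Combine Theorem~\ref{t:unfolding}(ii) with Theorem~\ref{t:attractor}.
\end{proof}

\subsection{Examples}

\begin{example}
The category considered in \cite[\S5.3]{GP} has a cluster-tilting object with two summands, one arrow between them, and a loop at the first.
Its exchange polynomials are $1+t+t^2$ and $1+t$.
The modules supported at one of the two vertices form a torsion class.
For $d$ of full support, the corresponding submodule of a module of class $kd$ has $\beta d>0$, so $f_d=1$.
Thus $\widetilde Q$ has type $\mathsf A_3$, with $z=e^{\pm i\pi/3}$ at its end vertices.
The six cluster-tilting objects correspond to the six seeds of type $\mathsf A_3$ that are invariant under exchanging these vertices.
\end{example}

\begin{example}
Consider the quiver with arrows $\alpha_1,\alpha_2\colon1\to2$ and $\gamma\colon2\to1$, and potential $(\alpha_1\gamma)^2+(\alpha_2\gamma)^2$.
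The Jacobian relations include $\gamma\alpha_i\gamma=0$, so the Jacobian algebra is finite-dimensional.
By \cite{Amiot} there is a pair $(\cC,T)$ for which $\Lambda$-modules are the representations of this quiver with relations.
We have $\{S_1,S_2\}=1$, so the exchange matrix has type $\mathsf A_2$.

If $d$ has full support, then $\beta d$ is positive on $S_2$ and negative on $S_1$.
A semistable module thus has no submodule $S_2$ and no quotient $S_1$.
So $\gamma$ acts invertibly, and then the $\alpha_i$ act as zero.
Hence the attractor polynomials occur at $(1,0)$, $(0,1)$ and $(1,1)$, and each equals $1+t$.
The unfolded quiver is an acyclic triangle, so the characters come from a cluster algebra of affine type $\widetilde{\mathsf A}_2$.
By Theorem~\ref{t:unfolding}(ii), no cluster-tilting object reachable from $T$ has a loop.
\end{example}

\section{Positivity}\label{s:positivity}

We use the following theorem on generalised cluster scattering diagrams, stated in the language of Section~\ref{s:scattering}.

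\begin{theorem}[Burcroff--Lee--Mou \cite{BLM}]\label{t:BLM}
Consider a lattice with a basis $(e_i)$ and an integral skew-symmetric form.
Let $\widehat\Phi$ have attractor series $1+p_{i,1}t+\dots+p_{i,r_i}t^{r_i}$ at $e_i$, and $1$ at all other primitive classes.
Then the coefficients of its wall functions, and hence of its theta functions, are polynomials in the $p_{i,j}$ with non-negative integer coefficients.
\end{theorem}

\begin{theorem}\label{t:positivity}
Let $X\in\cC$ be rigid.
Each $\chi(\Gr_e(\fE X))$ is a polynomial with non-negative integer coefficients in the coefficients of the attractor polynomials.
It is non-negative in each of the following cases.
\begin{enumerate}
\item Each of the finitely many bricks $E$ of Proposition~\ref{p:local} has $\ext^1(E,E)\leq1$.
\item We have $X\in\add U$, where $U$ is obtained from $T$ by a sequence of mutations whose exchange polynomials have non-negative coefficients.
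\item The object $\Sigma T$ is obtained from $T$ by such a sequence.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\widehat N$ have one basis vector $e_d$ for each attractor polynomial $f_d$.
Define $\widehat\pi\colon\widehat N\to N$ by $\widehat\pi e_d=d$, and give $\widehat N$ the pulled-back form.
Let $\widehat\Phi$ be as in Theorem~\ref{t:BLM}, with $r_d=\deg f_d$.
When the $p_{d,j}$ are the coefficients of the $f_d$, Lemmas~\ref{l:change} and~\ref{l:initial}(i) show that $\widehat\Phi$ maps to $\Phi$.
By Theorem~\ref{t:theta}(ii), with $g=\ind X$, the series $a^g\cF(\fE X)$ is then the image of $\widehat\vartheta_{\widehat\pi^*g}$.
The first assertion follows from Theorem~\ref{t:BLM}.

In case (i), each algebra $B$ in Proposition~\ref{p:local} has the form $\bC[\varepsilon]/(\varepsilon^r)$.
So every $f_d$ has non-negative coefficients.

In case (ii), lift the sequence to a sequence of block mutations, using Theorem~\ref{t:unfolding}(ii).
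If the block $I_d$ is mutated, then $f_d$ or $f_d^\vee$ is an exchange polynomial of the sequence, so $f_d$ has non-negative coefficients.
The $F$-polynomial of a cluster monomial involves only the variables at vertices that have been mutated.
Thus $\widetilde\vartheta_{\pi^*g}$ does not involve the other blocks.
Apply Lemma~\ref{l:change} to the map $\widetilde N\to\widehat N$ given by $e_{(d,s)}\mapsto e_d$, with arbitrary values of the $z_{d,s}$.
It shows that $\widehat\vartheta_{\widehat\pi^*g}$ is independent of the $p_{d,j}$ for the blocks that are not mutated.
We may therefore set these to zero, and Theorem~\ref{t:BLM} gives the claim.

In case (iii), the slice of the final seed is the negative orthant $C_{\Sigma T}$, so all its $\mathbf c$-vectors are negative.
If a vertex $v$ were never mutated, then $e_v$ would have coefficient $1$ in $c_v$ throughout, by Theorem~\ref{t:GHKK}(i).
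So every block is mutated.
As in case (ii), every $f_d$ then has non-negative coefficients.
\end{proof}

\begin{corollary}\label{c:positivity}
For a mutation class of cluster-tilting objects in $\cC$, the following are equivalent.
\begin{enumerate}
\item For all $U$ and $V$ in the class and all $X\in\add V$, every quiver Grassmannian of $\Ext^1_\cC(U,X)$ has non-negative Euler characteristic.
\item Every exchange polynomial in the class has non-negative coefficients.
\end{enumerate}
Both hold if the quivers in the class have at most one loop at each vertex, whatever their $2$-cycles.
\end{corollary}
\begin{proof}
Condition (ii) is the special case of (i) in which $X=U_k'$.
The converse is Theorem~\ref{t:positivity}(ii), with $U$ in the role of $T$.
If there is at most one loop at $k$, then $h_{U,k}=1+t+\dots+t^r$ for some $r$.
\end{proof}

\begin{remark}\label{r:open}
By Proposition~\ref{p:local} and Theorem~\ref{t:positivity}, positivity for all rigid objects would follow if $h_B$ had non-negative coefficients for every local algebra $B$ arising there.
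We have not proved this when $B$ has two or more generators, and we know of no counterexample.
\end{remark}

\appendix
\section{Hall algebras}\label{s:hall}

Here we prove Proposition~\ref{p:hall}.
The algebra $\Lambda$ may be any basic finite-dimensional algebra for which \eqref{eq:form} descends to a bilinear form on $N$.
The argument follows \cite{Nagao,Bridgeland}, and we include it to show that no potential is needed.

\subsection{Regular elements}

Let $H$ be the motivic Hall algebra of the stack $\mathcal M$ of $\Lambda$-modules, completed with respect to its grading by $N$.
In a product, the first factor records the submodule and the second the quotient.
We extend scalars to $\bC(u)$ along the virtual Poincar\'e polynomial.
We normalise it so that the class of the affine line is $\bL=u^2$, and so that $u=1$ gives the Euler characteristic.

Let $H_{\mathrm{reg}}$ be the completed span of the classes $[Z\to\mathcal M]$ with $Z$ a variety, over the ring of functions regular at $u=1$.
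For homogeneous $h\in H_{\mathrm{reg}}$, let $\chi(h)$ be the number obtained by forgetting the map to $\mathcal M$ and setting $u=1$.
Write $1_\cX$ for the class of the substack of modules in a subcategory $\cX$.
The following facts are due to Joyce \cite{Joyce2,Joyce3}; see \cite[\S\S4--6]{Bridgeland} and \cite{Bridgeland-Hall} for this formulation.
They hold for any quiver with relations.
\begin{enumerate}[label=(H\arabic*)]
\item The subspace $H_{\mathrm{reg}}$ is a subalgebra, and is commutative modulo $\bL-1$.
\item We have $(\bL-1)\log1_{\fpmod\Lambda}\in H_{\mathrm{reg}}$.
\item After forgetting the map to $\mathcal M$, the product $[Z_1]*[Z_2]$ has class $\sum_j[Z(j)]\,\bL^j$.
Here $Z(j)\subseteq Z_1\times Z_2$ is the constructible set of pairs $(A,B)$ with $\ext^1(B,A)-\hom(B,A)=j$.
\end{enumerate}

By (H1), the elements $\exp(h/(\bL-1))$, with $h\in H_{\mathrm{reg}}$ of positive degree, form a group $G_{\mathrm{reg}}$.
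By (H2) it contains $1_{\fpmod\Lambda}$.
The canonical filtration of a module gives
\[1_{\fpmod\Lambda}=1_{\cX^+_\theta}*1_{\cW_\theta}*1_{\cX^-_\theta}.\]
A factorisation according to the sign of $\theta$ exists in $G_{\mathrm{reg}}$, and is unique in $H$.
So all three factors lie in $G_{\mathrm{reg}}$.

\subsection{Proof of Proposition~\ref{p:hall}}

Adjoin symbols $a^m$ to $H$, with $a^m*h=\bL^{-\ip md}h*a^m$ for $h$ of degree $d$.
Let $h,h'\in H_{\mathrm{reg}}$ have degrees $d$ and $e$.
By (H1),
\[\frac{h'a^mh-hh'a^m}{\bL-1}=h''a^m\]
for some $h''\in H_{\mathrm{reg}}$.
By (H3) and \eqref{eq:form},
\[\chi(h'')=\bigl(-\ip md+\{d,e\}\bigr)\chi(h)\chi(h')=-\ip{m+\beta e}{d}\,\chi(h)\chi(h').\]
Compare this with \eqref{eq:action}.
If $\gamma=\exp(\sum_dh_d/(\bL-1))$, then the map $h'a^m\mapsto\chi(h')a^mx^e$ takes the conjugation $y\mapsto\gamma^{-1}y\gamma$ to the action of $\exp(\sum_d\chi(h_d)D_d)$.
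This defines an anti-homomorphism $G_{\mathrm{reg}}\to G$.

Let $\Phi$ be the image of $1_{\fpmod\Lambda}$.
Then $\Phi^-_\theta$ and $\Phi^0_\theta$ are the images of $1_{\cX^-_\theta}$ and $1_{\cW_\theta}$.
This gives (i).

Now let $\cX$ be $\cX^-_\theta$ or $\cW_\theta$, and let $J$ and $m$ be as in (ii) or (iii).
Let $\Gr^\cX(J)\in H_{\mathrm{reg}}$ be the class of the variety of submodules of $J$ lying in $\cX$.
In case (ii) these are all the submodules, and in case (iii) they are those on which $\theta$ vanishes.

Consider the stack of pairs consisting of $E\in\cX$ and a map $E\to J$.
In degree $d$, its fibres over $\cX$ are vector spaces of dimension $-\ip md$.
So its class is $a^m*1_\cX*a^{-m}$.
On the other hand, the kernel and image of such a map lie in $\cX$, and $\cX$ is closed under extensions.
Stratifying by the class of the image shows that the same stack has class $1_\cX*\Gr^\cX(J)$.
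Hence
\[1_\cX^{-1}*a^m*1_\cX=\Gr^\cX(J)*a^m.\]
Taking Euler characteristics gives (ii) and (iii).\qed

\end{document}
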